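\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Prob*}{Problem}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mbs}{\mathbb{S}}
\newcommand{\vr}{\varepsilon}
\newcommand{\lmin}{\lambda_{min}^+}

\begin{document}

\title{The chiral anomaly and the B\"ar-Hijazi-Lott invariant\\ of four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
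Let $(M,g,\sigma)$ be a closed spin four-manifold without harmonic spinors. We prove that its B\"ar-Hijazi-Lott invariant is strictly smaller than that of the round sphere as soon as the two halves of the Weyl tensor have different lengths at one point. Hence, on every closed spin four-manifold of signature zero, the spinorial Yamabe problem has a minimizer for an open and $C^\infty$-dense set of metrics. The reason is that in dimension four the mass endomorphism can be defined for an arbitrary metric, and it determines a vector field whose divergence is twice the $\hat A$-density. The local index theorem thus does the work that the positive mass theorem does in the scalar problem. In dimension $m\geq5$ we obtain a pointwise criterion on the Weyl tensor, which takes the place of a statement of Sire and Xu whose proof has a gap.

\medskip
\noindent\textbf{Keywords.} Dirac operator; spinorial Yamabe equation; mass endomorphism; local index theorem.

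\smallskip
\noindent\textbf{Mathematics Subject Classification.} Primary 53C27; Secondary 58J20, 58J50.
\end{abstract}

\section{Introduction}

The solution of the Yamabe problem rests on a strict comparison with the round sphere. If a closed connected manifold $(M,g)$ of dimension $m\geq3$ is not conformal to $S^m$, its Yamabe constant satisfies
\begin{equation}\label{yamabe}
Y(M,g)<m(m-1)\,\omega_m^{2/m},\qquad \omega_m=\Vol(S^m).
\end{equation}
There are two mechanisms behind this inequality, see \cite{LP}. When $m\geq6$ and the Weyl tensor is not zero, Aubin \cite{Aubin} obtained it from a local computation. In the other cases the decisive quantity is the constant term of a Green function, and Schoen \cite{Schoen} determined its sign by means of the positive mass theorem.

The Dirac operator leads to a parallel problem. Let $(M,g,\sigma)$ be a closed connected spin manifold of dimension $m\geq2$ with Dirac operator $D=D_g$, and let $\lambda_1^+(g)$ be the least positive eigenvalue of $D$. The \emph{B\"ar-Hijazi-Lott invariant} is
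\[
\lmin(M,g,\sigma)=\inf_{\tilde g\in[g]}\lambda_1^+(\tilde g)\Vol(M,\tilde g)^{1/m}.
\]
It is positive \cite{Lott,Am03} and never exceeds its value $\frac m2\omega_m^{1/m}$ on the round sphere \cite{Am03,AGHM}. Ammann \cite{AmHab,Am09} proved that whenever
\begin{equation}\label{strict}
\lmin(M,g,\sigma)<\frac m2\,\omega_m^{1/m},
\end{equation}
the infimum is attained by a generalized metric $|\psi|^{4/(m-1)}g$, where $\psi\neq0$ solves the spinorial Yamabe equation
\begin{equation}\label{SY}
D\psi=|\psi|^{\frac2{m-1}}\psi,\qquad \int_M|\psi|^{\frac{2m}{m-1}}\,dv_g=\lmin(M,g,\sigma)^m .
\end{equation}
Moreover, \eqref{strict} implies \eqref{yamabe}, by Hijazi's inequality $(\lmin)^2\geq\frac m{4(m-1)}Y(M,g)$ \cite{Hijazi}. This explains the interest in the following question.

\begin{Prob*}
Which spin conformal classes satisfy \eqref{strict}?
\end{Prob*}

Neither of the two scalar mechanisms carries over directly. Ammann, Humbert and Morel \cite{AHM} treated the case in which $D$ is invertible and $g$ is conformally flat near a point. They called the constant term of the Green function of $D$ at that point the \emph{mass endomorphism}, and proved \eqref{strict} when it has a positive eigenvalue. No positive mass theorem is available for this endomorphism; it vanishes on flat tori, for example. It can be made non-zero by perturbing the metric away from the flat region \cite{Hermann,ADHH}. These results do not apply to metrics which are nowhere conformally flat, and in dimension $m\geq4$ such metrics are generic.

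As for the local mechanism, Isobe and Xu \cite{IX} constructed special perturbations of the round metric which satisfy \eqref{strict}. Sire and Xu \cite{SX} stated \eqref{strict} for all metrics in dimension $m\geq6$ which are not locally conformally flat, and deduced that it holds on a $C^\infty$-dense set of metrics. Wei and Xu \cite{WX} have since pointed out a gap in the proof, concerning the sign of the fourth-order term. To our knowledge, \eqref{strict} has not been established for a $C^\infty$-dense set of metrics on any manifold of dimension at least three.

We show that in dimension four there is a third mechanism, which comes from index theory. We write $W=W^++W^-$ for the splitting of the Weyl tensor into its self-dual and anti-self-dual parts.

\begin{Thm}\label{main}
Let $(M,g,\sigma)$ be a closed spin manifold of dimension four with $\ker D=\{0\}$. If $|W^+|\neq|W^-|$ at some point of $M$, then \eqref{strict} holds. In particular $\lmin(M,g,\sigma)$ is attained and \eqref{SY} has a solution.
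\end{Thm}

By the index theorem, $D$ can be invertible only if the signature of $M$ is zero. Under this necessary condition the theorem applies to generic metrics.

\begin{Cor}\label{generic}
On every closed connected spin four-manifold of signature zero, \eqref{strict} holds for a set of metrics which is open in the $C^2$-topology and dense in the $C^\infty$-topology.
\end{Cor}

The hypothesis of Theorem \ref{main} is local, as in Aubin's theorem, but the gain in the test spinor comes from a Green function, as in Schoen's. Moreover the test spinor need not be centered where $|W^+|\neq|W^-|$. The link is given by the next result. Let $\gamma$ be the chirality operator, equal to $\pm1$ on the half-spinor bundles $\mbs^\pm$, and let $G_t(x,y)$ be the smooth kernel of $D^{-1}e^{-tD^2}$. We use the norm $|W|^2=\sum W_{ijkl}^2$.

\begin{Thm}\label{mass}
Let $(M,g,\sigma)$ be a closed spin manifold of dimension four with $\ker D=\{0\}$.
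\begin{itemize}
\item[$(1)$] The limit $\mu(x)=\lim_{t\to0}G_t(x,x)$ exists uniformly on $M$. It is a Hermitian endomorphism of the spinor bundle which anticommutes with $\gamma$.
\item[$(2)$] The vector field $V$ defined by $g(V,X)=\tr(\gamma\,X\cdot\mu)$ satisfies, in the sense of distributions,
\begin{equation}\label{anomaly}
\diver V=\frac1{192\pi^2}\big(|W^-|^2-|W^+|^2\big).
\end{equation}
\item[$(3)$] If $\mu$ does not vanish identically, then \eqref{strict} holds.
\end{itemize}
\end{Thm}

Where $g$ is flat, $\mu$ is the mass endomorphism of \cite{AHM}, and we keep this name. Formula \eqref{anomaly} is known in physics as the gravitational chiral anomaly \cite{Kimura,DS}, and its derivation from the heat kernel goes back to Fujikawa \cite{Fujikawa}. The new point is that, for an arbitrary metric, the same current $V$ governs the leading term in the energy of a concentrating spinor.

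When the right-hand side of \eqref{anomaly} vanishes, $V$ may still have a non-zero flux. On products this flux can be computed, and we obtain examples such as the locally conformally flat manifolds $S^1\times\R P^3$.

\begin{Cor}\label{products}
Let $N$ be a closed spin three-manifold whose Dirac operator is invertible and whose spectrum, counted with multiplicities, is not symmetric about $0$. Let $S^1_\ell$ be the circle of length $\ell$, with either spin structure. Then $S^1_\ell\times N$ satisfies \eqref{strict} for all $\ell$ outside a bounded discrete subset of $(0,\infty)$.
\end{Cor}

Our test spinors also give the correct form of the local mechanism. For $x\in M$, an orthonormal basis $(e_i)$ of $T_xM$ and a unit spinor $\Psi$ at $x$, put
\begin{equation}\label{defA}
\mathcal A(x,\Psi)=\sum_{i,j}\Big|\frac14\sum_{k,l}W_{ijkl}\,e_k\cdot e_l\cdot\Psi\Big|^2-\frac1{12}|W(x)|^2 .
\end{equation}
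The mean value of the first term over all unit spinors is $\frac18|W(x)|^2$. Thus $\mathcal A(x,\Psi)<0$ means that the Weyl curvature acts on $\Psi$ with less than two thirds of its average strength. This condition is conformally invariant.

\begin{Thm}\label{weyl}
A closed spin manifold $(M,g,\sigma)$ satisfies \eqref{strict} in each of the following cases:
\begin{itemize}
\item[$(1)$] $m\geq6$, and $\mathcal A(x,\Psi)<0$ for some $x$ and $\Psi$;
\item[$(2)$] $m=5$, $\ker D=\{0\}$, and $\mathcal A(x,\Psi)<0$ for some $x$ and $\Psi$;
\item[$(3)$] $m=4$, $\mbs^-$ has no non-zero harmonic section, and $|W^+|^2>2|W^-|^2$ at some point.
\end{itemize}
\end{Thm}

\begin{Rem}
We collect some consequences and limitations of these results.
\begin{itemize}
\item If $Y(M,g)>0$, then $D$ is invertible. Theorem \ref{main} and Hijazi's inequality therefore give a spinorial proof of \eqref{yamabe}, without the positive mass theorem, for every spin four-manifold whose Pontryagin form is not identically zero.
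\item If $g$ has a non-zero parallel spinor on an open set on which it is not flat, then $\mathcal A=-\frac1{12}|W|^2<0$ at some point. So Theorem \ref{weyl} covers all non-flat metrics with a parallel spinor in dimension $m\geq6$, together with a $C^2$-neighborhood of them.
\item The first term in \eqref{defA} equals $\frac18|W|^2$ plus a Clifford four-form term. In \cite{SX} the spinor is chosen so as to cancel the four-form term. Then $\mathcal A=\frac1{24}|W|^2$, and by \eqref{exact} below the energy goes up. This agrees with \cite{WX}, where the same two terms compete in the reduced energy of certain metrics on spheres.
\item We do not solve the Problem in full. We prove nothing in dimensions two and three, nor for $m\geq5$ when $\mathcal A\geq0$ everywhere. For $m=4$ we leave aside the metrics with $\mu\equiv0$, and in the presence of harmonic spinors we only have Theorem \ref{weyl}\,(3).
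\end{itemize}
\end{Rem}

The main difficulty in Theorem \ref{mass} is that a bubble of size $\vr$ sees the mass at order $\vr^3$, while curvature enters already at order $\vr^2$. We avoid expanding the Green function by prescribing $D\psi$ rather than $\psi$, in the form $b\,s+D(a\,s)$ with radial functions $a,b$ and a radially parallel spinor $s$. The energy then splits into explicit local integrals and the single non-local term $(bs,D^{-1}bs)_2$. We compare the latter with $G_t(x,x)$ by means of the heat kernel, and an invariance argument shows that no curvature term survives the comparison.

The paper is organized as follows. Section \ref{analytic} recalls the variational characterization of $\lmin$ and the standard bubble. Section \ref{geometric} contains the estimates for radially parallel spinors and for the heat kernel, and the construction of $\mu$. The main results are proved in Section \ref{proofs}.

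\section{Analytical preliminaries}\label{analytic}

\subsection{Functional settings}

We write $(\cdot,\cdot)$ for the Hermitian product on the spinor bundle and $(\cdot,\cdot)_2$ for the real part of the $L^2$-product. Clifford multiplication by a vector $X$ is skew-Hermitian and has square $-|X|^2$. Set
\[
p=\frac{2m}{m+1},\qquad E=\Big(\frac m2\Big)^m\omega_m,
\]
so that the right-hand side of \eqref{strict} is $E^{1/m}$, and $\frac2p-1=\frac1m$. By \cite{AmHab,Am09},
\begin{equation}\label{primal}
\lmin(M,g,\sigma)=\inf\Big\{\frac{\|D\varphi\|_p^2}{(D\varphi,\varphi)_2}:\ \varphi\text{ smooth},\ (D\varphi,\varphi)_2>0\Big\}.
\end{equation}
Let $G$ be the inverse of $D$ on $(\ker D)^\perp$. Taking $\varphi=Gf$ gives
\begin{equation}\label{dual}
\lmin(M,g,\sigma)\leq\frac{\|f\|_p^2}{(f,Gf)_2}\qquad\text{for smooth }f\perp\ker D\text{ with }(f,Gf)_2>0 .
\end{equation}
For $\tilde g=e^{2u}g$ the spinor bundles are identified isometrically, and
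\begin{equation}\label{conformal}
D_{\tilde g}=e^{-\frac{m+1}2u}D_g\,e^{\frac{m-1}2u},\qquad
\tilde\nabla_X=\nabla_X-\tfrac12X\cdot\nabla u\cdot{}-\tfrac12X(u).
\end{equation}

\subsection{The standard bubble}

For $\vr>0$ and $r\geq0$ define
\[
w=\frac{m\vr}{\vr^2+r^2},\qquad a=\Big(\frac\vr m\,w^m\Big)^{1/2},\qquad b=wa,\qquad c=-\frac r\vr\,a .
\]
We suppress the dependence on $\vr$. Direct calculation gives
\begin{equation}\label{ode}
a'=wc,\qquad -c'-\frac{m-1}r\,c=wa,\qquad a^2+c^2=w^{m-1},
\end{equation}
\begin{equation}\label{products-abc}
a^2=\frac\vr m\,w^m,\qquad -ac=\frac rm\,w^m,\qquad c^2=\frac{r^2}{m\vr}\,w^m,\qquad \frac{a^2}w=\frac{\vr^2+r^2}{m^2}\,w^m .
\end{equation}
On $\R^m$, with $r=|y|$, equations \eqref{ode} say that $(a+c\,\partial_r)\cdot\Psi$ solves the equation in \eqref{SY} for every constant unit spinor $\Psi$. Integration by parts in \eqref{ode} shows that $\int wa^2=\int wc^2$, and therefore
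\begin{equation}\label{euclid}
\int_{\R^m}w^m\,dy=2\int_{\R^m}ab\,dy=E .
\end{equation}

Fix a small $\delta>0$ and a smooth function $\eta(r)\in[0,1]$ with $\eta=1$ for $r\leq\delta$ and $\eta=0$ for $r\geq2\delta$. For $m\geq4$ our errors are measured by
\[
M_k=\int_{|y|\leq2\delta}|y|^kw^m\,dy,\qquad \theta=\int_{|y|\leq\delta}|y|^4w^m\,dy .
\]
As $\vr\to0$, $M_k$ is comparable to $\vr^k$, $\vr^m|\ln\vr|$ or $\vr^m$ according as $k<m$, $k=m$ or $k>m$. Thus $\theta$ is comparable to $\vr^4|\ln\vr|$ if $m=4$ and to $\vr^4$ if $m\geq5$. In all cases $\vr^m$, $M_5$ and $M_6$ are $o(\theta)$.

\section{Geometric preliminaries}\label{geometric}

\subsection{Radially parallel spinors}

Fix $x\in M$ and normal coordinates $y$ at $x$. Let $r=|y|$ and $\nu=\partial_r$, and let $B_r$ be the geodesic ball. We trivialize the tangent and spinor bundles by parallel transport along radial geodesics. This gives an orthonormal frame $e_i=\partial_i+O(r^2)$, and extends a unit spinor $\Psi$ at $x$ to a smooth spinor field $s$ with $|s|=1$ and $\nabla_\nu s=0$. Put
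\[
U(r)=\int_{\partial B_r}\real(Ds,s),\qquad T(r)=\int_{\partial B_r}\real(\nu\cdot Ds,s).
\]

We say that $g$ is \emph{conformally normal} at $x$ if $\det g_{ij}\equiv1$ near $x$ in normal coordinates. Every conformal class contains such a metric \cite{Cao,Gunther}. By \cite[Section 5]{LP}, its Ricci and scalar curvatures satisfy
\begin{equation}\label{cnc}
\Ric(x)=0,\qquad S=O(r^2),\qquad \sum_i\partial_i^2S(x)=-\frac16|W(x)|^2 .
\end{equation}

\begin{Lem}\label{radial}
We have $Ds=O(r)$ and $U(r)=O(r^{m+3})$. Moreover:
\begin{itemize}
\item[$(1)$] If $S(x)=0$, then $T(r)=O(r^{m+2})$ and $\Vol(\partial B_r)=\omega_{m-1}r^{m-1}(1+O(r^4))$.
\item[$(2)$] If $g$ is conformally normal at $x$, then $Ds=O(r^2)$ and
\[
T(r)=\frac{\omega_{m-1}}{4m(m+2)}\,\mathcal A(x,\Psi)\,r^{m+2}+O(r^{m+3}).
\]
\end{itemize}
\end{Lem}

\begin{proof}
Let $R^\mbs$ be the curvature of the spinor bundle and $R^\mbs_{ji}=R^\mbs(e_j,e_i)$. In a radial trivialization the connection form is $\int_0^1t\,R^\mbs_{ty}(\sum_jy^j\partial_j,\,\cdot\,)\,dt$. Hence
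\begin{equation}\label{nablas}
\nabla_{e_i}s=\int_0^1t\sum_jy^jR^\mbs_{ji}(ty)\,dt\ \Psi+O(r^3).
\end{equation}
The Bianchi identity gives $\sum_ie_i\cdot R^\mbs_{ji}=-\frac12\Ric(e_j)\cdot$. So $Ds=Z\cdot s+O(r^3)$ for a real vector field $Z$, with $Z=O(r)$ in general and $Z=O(r^2)$ if $\Ric(x)=0$. Since $\real(Z\cdot s,s)=0$, the smooth function $\real(Ds,s)$ is $O(r^3)$. Its cubic Taylor term is odd, and so $U(r)=O(r^{m+3})$.

Because $\nabla_\nu s=0$, the integrated Schr\"odinger-Lichnerowicz formula reads
\begin{equation}\label{SL}
T(r)=\int_{B_r}\Big(|\nabla s|^2+\frac S4-|Ds|^2\Big)dv_g .
\end{equation}
If $S(x)=0$, the integrand is a linear function of $y$ plus $O(r^2)$, which gives the bound on $T$. The formula for the area follows from $\sqrt{\det g_{ij}}=1-\frac16\sum\Ric_{ij}(x)y^iy^j+(\text{cubic terms})+O(r^4)$. This proves (1).

If $g$ is conformally normal at $x$, the curvature tensor at $x$ is $W(x)$. By \eqref{nablas} and \eqref{cnc}, the mean values of $|\nabla s|^2$ and $\frac14S$ over $\partial B_r$ are
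\[
\frac{r^2}{4m}\sum_{i,j}|R^\mbs_{ij}(x)\Psi|^2+O(r^3)\qquad\text{and}\qquad-\frac{r^2}{48m}|W(x)|^2+O(r^3).
\]
Their sum is $\frac{r^2}{4m}\mathcal A(x,\Psi)+O(r^3)$. Since $|Ds|^2=O(r^4)$, (2) follows from \eqref{SL}.
\end{proof}

The function $T$ will enter the energy through
\[
X_\vr=-2\int_0^\delta ac\,T\,dr=\frac2m\int_0^\delta r\,w^m\,T\,dr .
\]
In case (1) of the lemma, $X_\vr=O(\theta)$. In case (2),
\begin{equation}\label{X}
X_\vr=\frac{\mathcal A(x,\Psi)}{2m^2(m+2)}\,\theta+o(\theta).
\end{equation}

\subsection{Expansion of the heat kernel}

In the rest of this section $m=4$. Let $K_\tau(y,z)$ be the kernel of $De^{-\tau D^2}$. On the diagonal it could a priori be as large as a negative integer power of $\tau$. The next lemma shows that it is integrable in $\tau$, and that the same cancellation persists after averaging against any radial function. In odd dimensions a cancellation of this kind on the diagonal is due to Bismut and Freed \cite{BF}.

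\begin{Lem}\label{heat}
There are $\delta_0,C>0$, depending only on $(M,g,\sigma)$, such that for all $x\in M$ and $0<\tau\leq1$,
\begin{equation}\label{heat1}
|K_\tau(x,x)|\leq C\tau^{-1/2}.
\end{equation}
Moreover, if $\beta$ is a smooth real radial function supported in $B_{\delta_0}$, then
\begin{equation}\label{heat2}
\big|(\beta s,De^{-\tau D^2}\beta s)_2\big|\leq C\tau^{-1/2}\,\|\beta\|_1\big(\|\beta\|_1+\|r^4\beta\|_\infty\big).
\end{equation}
\end{Lem}

\begin{proof}
We work in the trivialization of the previous subsection, and we absorb the volume densities at $y$ and $z$ into $K_\tau(y,z)$. All constants below are uniform in $x$, since $M$ is compact.

\emph{Step 1: the expansion.} Let $d(y,z)$ be the Riemannian distance. The asymptotic expansion of $e^{-\tau D^2}$ may be differentiated \cite[Theorem 2.30]{BGV}. Applying $D$ in the first variable, we obtain for small $y,z$
\begin{equation}\label{MP}
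K_\tau(y,z)=\tau^{-2}e^{-d(y,z)^2/4\tau}\sum_{j=-1}^{1}\tau^jk_j(y,z)+O(1),
\end{equation}
with smooth $k_j$. The coefficient $k_{-1}$ contains the factor $\nabla_yd^2$, so it vanishes on the diagonal.

Give $\nabla^iR$ the weight $i+2$. The Taylor coefficients at the origin of the metric, of the frame $(e_i)$ and of the connection form are universal polynomials in the components of $R,\nabla R,\dots$ at $x$, see \cite{ABP}. Those of the connection form take values in the even part of the real Clifford algebra $Cl_4$. The function $d^2$ and the heat coefficients are determined from these data by the eikonal and transport equations. Hence the Taylor coefficients of $d^2$ and $k_j$ at $(0,0)$ are universal polynomials too, and those of $k_j$ lie in the odd part $\Lambda^1\oplus\Lambda^3$ of $Cl_4$. The orientation plays no role in these recursions, so the polynomials are equivariant under the full group $O(4)$. By scaling, the coefficient of a monomial of degree $n$ in $(y,z)$ has weight $n-2$ in $d^2$ and weight $n+2j+1$ in $k_j$.

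Put $\rho=|y|+|z|$. The function $d^2$ vanishes to second order on the diagonal, and there are no polynomials of weight one. Therefore
\[
d^2=|y-z|^2+q+O(|y-z|^2\rho^4),\qquad q=O(|y-z|^2\rho^2),
\]
where $q$ consists of the terms of weights two and three. For $\delta_0$ small it follows that
\[
e^{-d^2/4\tau}=e^{-|y-z|^2/4\tau}\Big(1-\frac q{4\tau}\Big)+O\big(\rho^4e^{-|y-z|^2/6\tau}\big).
\]
After the terms of weight at most three are removed from $k_{-1}$, $k_0$ and $k_1$, the remainders are $O(|y-z|\rho^4)$, $O(\rho^3)$ and $O(\rho)$ respectively. We insert these expansions into \eqref{MP} and collect the terms by weight. Using $\rho\leq2|y|+|y-z|$, we obtain
\begin{equation}\label{Kexp}
K_\tau=K^{(0)}_\tau+K^{(2)}_\tau+K^{(3)}_\tau+\mathcal R_\tau,\qquad
|\mathcal R_\tau(y,z)|\leq C\tau^{-5/2}\big(|y|^4+\tau^2\big)e^{-|y-z|^2/8\tau}+C .
\end{equation}
Here $K^{(0)}_\tau$ is the Euclidean kernel, $K^{(2)}_\tau$ is linear in $R(x)$, and $K^{(3)}_\tau$ is linear in $\nabla R(x)$. All three are $O(4)$-equivariant and take values in $\Lambda^1\oplus\Lambda^3$.

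\emph{Step 2: the cancellation.} Let $\lambda$ be either the measure $\beta(y)\,dy$ or the unit point mass at $0$. Since $\lambda$ is $O(4)$-invariant,
\[
I^{(l)}=\iint K^{(l)}_\tau(y,z)\,d\lambda(y)\,d\lambda(z)\in\Lambda^1\oplus\Lambda^3
\]
is an equivariant function of the curvature data at $x$. The element $-\mathrm{id}\in O(4)$ fixes $R(x)$ and acts as $-1$ on $\Lambda^1\oplus\Lambda^3$. Hence $I^{(0)}=I^{(2)}=0$.

By Weyl's theorem on the invariants of the orthogonal group, the $\Lambda^3$-component of $I^{(3)}$ is a linear combination of skew-symmetrized contractions of $\nabla R$. Up to sign and order of the indices, the non-zero contractions with three free indices are $\nabla_i\Ric_{jk}$ and $\sum_l\nabla_lR_{lijk}$. Their skew-symmetrizations vanish, by the symmetry of $\Ric$ and the first Bianchi identity. So $I^{(3)}$ is a real vector, and it acts on spinors as a skew-Hermitian endomorphism.

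Thus only $\mathcal R_\tau$ contributes to the Hermitian part of $\iint K_\tau\,d\lambda\,d\lambda$. As $K_\tau(x,x)$ is Hermitian, \eqref{Kexp} gives \eqref{heat1}. For \eqref{heat2} we note that $\int\tau^{-2}e^{-|y-z|^2/8\tau}dy$ is a constant, so that
\[
\iint|\beta(y)||\beta(z)||\mathcal R_\tau(y,z)|\,dy\,dz\leq C\tau^{-1/2}\big(\|r^4\beta\|_\infty\|\beta\|_1+\|\beta\|_1^2\big).\qedhere
\]
\end{proof}

\subsection{The mass endomorphism}

Assume now that $\ker D=\{0\}$, and write $G_t=Ge^{-tD^2}$. Then
\begin{equation}\label{split}
G=G_t+\int_0^tDe^{-\tau D^2}d\tau,\qquad \partial_tG_t(x,x)=-K_t(x,x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{mass}\,(1) and (2)]
By \eqref{heat1} and \eqref{split}, the limit $\mu$ exists and
\begin{equation}\label{rate}
|G_t(x,x)-\mu(x)|\leq C\sqrt t\qquad\text{for }0<t\leq1 .
\end{equation}
The operator $G_t$ is self-adjoint and anticommutes with $\gamma$. These properties pass to $G_t(x,x)$ and to $\mu(x)$, which proves (1).

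Let $h$ be a smooth real function. The commutator $[D,h]$ is Clifford multiplication by $\nabla h$. Since $G_t$ is smoothing and $\gamma D=-D\gamma$, cyclicity of the trace gives
\begin{equation}\label{trace}
\int_M\tr\big(\gamma\,\nabla h\cdot G_t(x,x)\big)dv_g=\Tr(\gamma DhG_t)-\Tr(\gamma hDG_t)=-2\Tr\big(\gamma h\,e^{-tD^2}\big).
\end{equation}
By the local index theorem \cite[Theorem 4.1]{BGV}, $\tr(\gamma e^{-tD^2}(x,x))$ converges uniformly to the density of the form $\hat A=-\frac1{24}p_1$. In dimension four
\[
p_1=\frac1{16\pi^2}\big(|W^+|^2-|W^-|^2\big)dv_g .
\]
Letting $t\to0$ in \eqref{trace}, we get $\int_Mg(V,\nabla h)\,dv_g=-2\int_Mh\,\hat A$. This is \eqref{anomaly}.
\end{proof}

\begin{Prop}\label{detect}
Let $\beta_\vr\geq0$ be smooth radial functions supported in $B_{\delta_0}$. Suppose that $r^4\beta_\vr\leq C\vr^{3/2}$ and that the measures $\vr^{-3/2}\beta_\vr\,dv_g$ converge weakly to $\kappa\,\delta_x$. Then
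\[
\lim_{\vr\to0}\vr^{-3}(\beta_\vr s,G\beta_\vr s)_2=\kappa^2\,(\mu(x)\Psi,\Psi).
\]
\end{Prop}

\begin{proof}
Fix $t\in(0,1]$. As $G_t$ has a continuous kernel, $\vr^{-3}(\beta_\vr s,G_t\beta_\vr s)_2$ tends to $\kappa^2(G_t(x,x)\Psi,\Psi)$. By \eqref{split} and \eqref{heat2},
\[
\vr^{-3}\big|(\beta_\vr s,(G-G_t)\beta_\vr s)_2\big|\leq C\sqrt t,
\]
with $C$ independent of $t$ and of small $\vr$. Let first $\vr\to0$ and then $t\to0$, and use \eqref{rate}.
\end{proof}

\begin{Rem}
Identity \eqref{trace} holds in every even dimension. On an open set where $g$ is flat, the heat kernel is Euclidean up to $O(t^\infty)$, so $G_t(x,x)$ converges locally uniformly to the constant term of the Green function. Consequently, if $D$ is invertible and $\int_Mh\,\hat A\neq0$ for some function $h$ with $dh$ supported in the flat set, then the mass endomorphism of \cite{AHM} is non-zero somewhere in that set. This is a non-vanishing criterion in all dimensions divisible by four, and it involves no perturbation of the metric.
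\end{Rem}

\section{Proof of the main results}\label{proofs}

We first estimate the test spinor which is used in dimensions four and five. We then treat the mass in dimension four, the Weyl criterion, and the corollaries.

\subsection{Some estimates}

Define the smooth spinor field
\[
f_\vr=\eta b\,s+D(\eta a\,s).
\]
Whenever $\eta b\,s\perp\ker D$, we have $f_\vr\perp\ker D$, and we put
\[
O_\vr(\Psi)=(\eta b\,s,\,G(\eta b\,s))_2 .
\]

\begin{Lem}\label{test}
Let $m\in\{4,5\}$ and assume that $\eta b\,s\perp\ker D$.
\begin{itemize}
\item[$(1)$] If $S(x)=0$, then
\[
\|f_\vr\|_p^p\leq E+O(\theta),\qquad (f_\vr,Gf_\vr)_2=E+O_\vr(\Psi)+O(\theta).
\]
\item[$(2)$] If $g$ is conformally normal at $x$, then
\[
\|f_\vr\|_p^p\leq E+\frac p2X_\vr+o(\theta),\qquad (f_\vr,Gf_\vr)_2=E+O_\vr(\Psi)+o(\theta).
\]
\end{itemize}
\end{Lem}

\begin{proof}
The spinor $GD(\eta a\,s)$ differs from $\eta a\,s$ by an element of $\ker D$. Since $\real(\nu\cdot s,s)=0$, it follows that
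\begin{equation}\label{quad}
(f_\vr,Gf_\vr)_2=O_\vr(\Psi)+2\int_M\eta^2ab\,dv_g+\int_0^{2\delta}\eta^2a^2\,U\,dr .
\end{equation}

Put $\psi=(a+c\,\nu)\cdot s$. By \eqref{ode}, on $B_\delta$ we have
\[
f_\vr=w\psi+a\,Ds,\qquad |w\psi|^p=w^m,\qquad |w\psi|^{p-2}=w^{-1}.
\]
The function $t\mapsto t^{p/2}$ is concave, so on $B_\delta$
\[
|f_\vr|^p\leq w^m+p\,a\real(\psi,Ds)+\frac p2\,\frac{a^2}w\,|Ds|^2 .
\]
Here $a\real(\psi,Ds)=a^2\real(Ds,s)-ac\real(\nu\cdot Ds,s)$. Outside $B_\delta$ we have $|f_\vr|=O(\vr^{(m+1)/2})$, and thus $|f_\vr|^p=O(\vr^m)$. Hence
\begin{equation}\label{norm}
\|f_\vr\|_p^p\leq\int_{B_\delta}w^m\,dv_g+\frac p2X_\vr+p\int_0^\delta a^2\,U\,dr+\frac p2\int_{B_\delta}\frac{a^2}w|Ds|^2dv_g+O(\vr^m).
\end{equation}

We estimate the terms of \eqref{quad} and \eqref{norm} by means of \eqref{products-abc} and Lemma \ref{radial}. The integrals containing $U$ are $O(\vr M_4)=o(\theta)$.

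In case (1), the formula for $\Vol(\partial B_r)$, together with \eqref{euclid} and $ab\leq w^m$, shows that $\int_{B_\delta}w^m\,dv_g$ and $2\int\eta^2ab\,dv_g$ both equal $E+O(M_4)=E+O(\theta)$. Further $X_\vr=O(\theta)$, and the integral containing $|Ds|^2$ is $O(\vr^2M_2+M_4)=O(\theta)$.

In case (2) the volume element is Euclidean, so the first two integrals equal $E+O(\vr^m)$. The integral containing $|Ds|^2$ is $O(\vr^2M_4+M_6)=o(\theta)$.
\end{proof}

\subsection{The mass in dimension four}

\begin{proof}[Proof of Theorem \ref{mass}\,(3)]
Choose $x$ with $\mu(x)\neq0$. Since $\mu(x)$ is Hermitian and anticommutes with $\gamma$, its spectrum is symmetric. So there is a unit spinor $\Psi$ with $(\mu(x)\Psi,\Psi)>0$.

Let $\tilde g=e^{2u}g$, where $u=\frac1{48}S(x)\,r^2$ near $x$. The scalar curvature of $\tilde g$ at $x$ is $S(x)-6\sum_i\partial_i^2u=0$. Because $u$ is radial, $g$ and $\tilde g$ have the same radial geodesics up to parametrization, and the $\tilde g$-distance from $x$ is the radial function $\tilde r=\int_0^re^u\,dr=r+O(r^3)$. Moreover \eqref{conformal} gives $\tilde\nabla_\nu=\nabla_\nu$ on spinors, so both metrics define the same field $s$.

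We form $f_\vr$ and $O_\vr(\Psi)$ with respect to $\tilde g$, with $\delta$ so small that the supports lie in $B_{\delta_0}$ and in the region where $u$ is radial. By \eqref{conformal}, $O_\vr(\Psi)$ can be expressed in the original metric $g$ as
\[
O_\vr(\Psi)=(\beta_\vr s,G\beta_\vr s)_2,\qquad
\beta_\vr=e^{5u/2}\,\eta(\tilde r)\,\frac{32\,\vr^{7/2}}{(\vr^2+\tilde r^2)^3}.
\]
These functions satisfy the hypotheses of Proposition \ref{detect} with $\kappa=32\int_{\R^4}(1+|y|^2)^{-3}dy>0$. Therefore
\[
O_\vr(\Psi)=\kappa^2(\mu(x)\Psi,\Psi)\,\vr^3+o(\vr^3).
\]
We now apply \eqref{dual} and Lemma \ref{test}\,(1) to $\tilde g$. Since $\lmin$ is conformally invariant and $\theta=o(\vr^3)$,
\[
\lmin(M,g,\sigma)\leq E^{1/4}\Big(1-\frac{\kappa^2}E(\mu(x)\Psi,\Psi)\,\vr^3+o(\vr^3)\Big).
\]
The right-hand side is less than $E^{1/4}$ for small $\vr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
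If $\mu$ vanished identically, so would $V$, and \eqref{anomaly} would give $|W^+|\equiv|W^-|$. Hence Theorem \ref{mass}\,(3) applies. The last assertion is Ammann's existence theorem \cite{Am09}.
\end{proof}

\subsection{The Weyl criterion}

\begin{proof}[Proof of Theorem \ref{weyl}]
The hypotheses are conformally invariant, so we may assume that $g$ is conformally normal at the given point $x$.

\emph{The case $m\geq6$.} Let $\psi=(a+c\,\nu)\cdot s$ and $\varphi=\eta\psi$. The endomorphism $\nabla\nu$ is symmetric with trace $(m-1)/r$, and $\nabla_\nu s=0$. Hence
\[
D(\nu\cdot s)=-\frac{m-1}r\,s-\nu\cdot Ds .
\]
By \eqref{ode} we get
\[
D\varphi=\eta w\psi+\xi,\qquad \xi=\eta\,(a-c\,\nu)\cdot Ds+\eta'\,\nu\cdot\psi .
\]
Lemma \ref{radial}\,(2) gives $|\xi|\leq Cr^2w^{(m-1)/2}$. With $\varsigma=\frac{m(m-1)}{m+1}$ it follows that
\[
\|\xi\|_p^p\leq C\int_{|y|\leq2\delta}|y|^{2p}w^\varsigma\,dy\leq C\big(\vr^{3p}|\ln\vr|+\vr^\varsigma\big)=o(\vr^4),
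\]
because $3p>4$ and $\varsigma\geq\frac{30}7$.

Outside $B_\delta$ we have $|\psi||\xi|=O(\vr^{m-1})$. On $B_\delta$,
\[
\real(\psi,\xi)=\real\big((a+c\,\nu)^2\cdot s,Ds\big)=(a^2-c^2)\real(Ds,s)-2ac\real(\nu\cdot Ds,s).
\]
By \eqref{products-abc} and Lemma \ref{radial}, the integral of this function over $B_\delta$ is
\[
X_\vr+O(\vr M_4+\vr^{-1}M_6)=X_\vr+o(\vr^4).
\]
For $1<p\leq2$ and any vectors $A,B$ one has $\big||A+B|^p-|A|^p-p|A|^{p-2}\real(A,B)\big|\leq C|B|^p$. Taking $A=\eta w\psi$ and $B=\xi$, we find
\[
\|D\varphi\|_p^p=E+pX_\vr+o(\vr^4),\qquad (D\varphi,\varphi)_2=E+X_\vr+o(\vr^4).
\]
Together with \eqref{X}, this gives
\begin{equation}\label{exact}
\frac{\|D\varphi\|_p^2}{(D\varphi,\varphi)_2}=E^{1/m}\Big(1+\frac{\mathcal A(x,\Psi)}{2m^2(m+2)E}\,\theta+o(\theta)\Big).
\end{equation}
If $\mathcal A(x,\Psi)<0$, then \eqref{strict} follows from \eqref{primal}.

\emph{The cases $m=4$ and $m=5$.} Suppose that $\eta b\,s\perp\ker D$ and $O_\vr(\Psi)\geq0$. Then \eqref{dual}, Lemma \ref{test}\,(2) and \eqref{X} show that $\lmin(M,g,\sigma)$ is bounded above by the right-hand side of \eqref{exact}. It remains to arrange these two conditions for a spinor with $\mathcal A<0$.

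For $m=5$ the first condition is empty. The spinor bundle carries a parallel antilinear isometry $j$ which anticommutes with Clifford multiplication by vectors \cite[Section 1.7]{Friedrich}. It anticommutes with $G$, so
\[
O_\vr(j\Psi)=-O_\vr(\Psi),\qquad \mathcal A(x,j\Psi)=\mathcal A(x,\Psi).
\]
For each $\vr$ we use whichever of $\Psi$ and $j\Psi$ makes $O_\vr\geq0$.

For $m=4$ we take $\Psi\in\mbs^-_x$. Then $s$ is a section of $\mbs^-$, and $\eta b\,s\perp\ker D$ by hypothesis. Since $G$ reverses chirality, $O_\vr(\Psi)=0$. Self-dual two-forms annihilate $\mbs^-$, while an anti-self-dual form $\alpha=\sum_{k<l}\alpha_{kl}\,e_k\wedge e_l$ satisfies $|\alpha\cdot\Psi|^2=2\sum_{k<l}\alpha_{kl}^2$. Therefore
\[
\mathcal A(x,\Psi)=\frac14|W^-|^2-\frac1{12}\big(|W^+|^2+|W^-|^2\big)=\frac1{12}\big(2|W^-|^2-|W^+|^2\big)<0 .\qedhere
\]
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{generic}]
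The index of the chiral Dirac operator is zero. By \cite{Maier,ADH}, the metrics with invertible Dirac operator therefore form a $C^1$-open and $C^\infty$-dense set.

The condition $|W^+|\not\equiv|W^-|$ is $C^2$-open. To see that it is dense, fix a metric $g$, a point $x$ and a non-zero self-dual algebraic Weyl tensor $W_0$ at $x$. Let $k$ be a smooth symmetric tensor which equals $-\frac13\sum_{\alpha,\beta}(W_0)_{i\alpha j\beta}\,y^\alpha y^\beta$ near $x$ in normal coordinates. The metric $g+tk$ agrees with $g$ at $x$, and its Weyl tensor there is $W(x)+tW_0$. So $|W^+|^2-|W^-|^2$ at $x$ is a non-constant polynomial in $t$, and it is non-zero for small $t\neq0$.

Theorem \ref{main} applies on the intersection of these two open dense sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{products}]
Let $M=S^1_\ell\times N$, and let $e_0$ be the unit vector field along the circle. Write $D=e_0\cdot\nabla_{e_0}+D'$ and $B=\gamma\,e_0\cdot D'$. With a suitable orientation of the circle, $B$ acts as the Dirac operator $D_N$ on each of $\mbs^+$ and $\mbs^-$. We have
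\[
D^2=-\nabla_{e_0}^2+B^2,\qquad \gamma\,e_0\cdot D=-\gamma\nabla_{e_0}+B .
\]
In particular $D$ is invertible.

The frequencies $k$ on the circle run through $\frac{2\pi}\ell\mathbb Z$ or $\frac{2\pi}\ell(\mathbb Z+\frac12)$; accordingly put $\chi=1$ or $\chi=-1$. They are symmetric about $0$, so $\gamma\nabla_{e_0}$ does not contribute to the following trace. By Poisson summation,
\begin{align*}
\Tr(\gamma\,e_0\cdot G_t)&=2\int_t^\infty\Tr\big(D_Ne^{-\tau D_N^2}\big)\sum_ke^{-\tau k^2}\,d\tau\\
&=\ell\int_t^\infty\Tr\big(D_Ne^{-\tau D_N^2}\big)\sum_{n\in\mathbb Z}\chi^ne^{-n^2\ell^2/4\tau}\,\frac{d\tau}{\sqrt{\pi\tau}} .
\end{align*}
Let $t\to0$. The terms with $n\neq0$ converge absolutely, and the term $n=0$ gives $\ell$ times the eta invariant $\eta_N$ of $D_N$. Summing over the eigenvalues $\lambda$ of $D_N$, we obtain
\[
\frac1\ell\int_Mg(V,e_0)\,dv_g=\eta_N+2\sum_\lambda\sgn(\lambda)\sum_{n\geq1}\chi^ne^{-n|\lambda|\ell}.
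\]
The right-hand side is real analytic in $\ell\in(0,\infty)$. Let $\lambda_0$ be the least positive number such that $\lambda_0$ and $-\lambda_0$ have different multiplicities. As $\ell\to\infty$, the right-hand side equals $\eta_N+C_0e^{-\lambda_0\ell}(1+o(1))$ with $C_0\neq0$. So it is non-zero for large $\ell$, and its zeros form a bounded discrete set. For every other $\ell$ we have $\mu\not\equiv0$, and Theorem \ref{mass}\,(3) applies.
\end{proof}

\end{document}
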